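\documentclass[12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Time Reversal Coding for the Asynchronous Gel'fand-Pinsker Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a state-dependent channel whose encoder knows the state sequence non-causally, up to a delay that takes one of $D$ possible values. We present a coding scheme in which the encoder bins against the time reversed state sequence. Its rate contains the segment time sharing rate of Yemini, Somekh-Baruch and Leshem as a special case, and it yields a single-letter lower bound that does not depend on the set of delays. For the binary symmetric channel with a uniform state, where the known lower bound is $1/D$, we prove that the capacity is exactly $1/2$ for every $D\geq2$. For an arbitrary channel, the capacity stays bounded away from zero as $D$ grows if and only if the synchronous capacity is positive. We also prove two converse results for large $D$. The first shows that time reversal is asymptotically optimal for additive channels with a uniform state and erasures. The second is a single-letter upper bound for arbitrary channels. For a Bernoulli$(p)$ state it shows that the limiting value of the side information is $p+o(p)$ bits as $p\to0$.
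\end{abstract}

\begin{IEEEkeywords}
Asynchronism, binning, channel capacity, compound channel, Gel'fand-Pinsker channel, interference alignment, time reversal.
\end{IEEEkeywords}

\section{Introduction}
The capacity of a memoryless channel whose state is known only to the encoder was found by Shannon \cite{Shannon} in the causal case, and by Gel'fand and Pinsker \cite{GP} in the non-causal case. In both solutions the encoder knows which state symbol will meet which input symbol. Yemini, Somekh-Baruch and Leshem \cite{YSL} removed this assumption. In their asynchronous Gel'fand-Pinsker (AGP) channel, the state sequence is shifted by an unknown delay that belongs to a known set of size $D$.

The first scheme of \cite{YSL} divides the block into $D$ segments and guesses a different delay in each. Further single-letter rates are derived there from the compound channel schemes of Piantanida and Shamai \cite{PS} and of Nair, El Gamal and Chia \cite{NEC}, together with a multi-letter extension that is not evaluated. The main example is the channel $Y=X\oplus S$ with $S\sim\text{Bernoulli}(p)$. For $D=2$, its capacity follows from the work of Khisti, Erez, Lapidoth and Wornell \cite{KELW}. For larger $D$ and $p=\frac12$, the lower bound obtained in \cite{YSL} is $1/D$, and we are not aware of a later improvement.

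These single-letter rates share a limitation. They remain achievable if the $D$ shifts of the state sequence are replaced by $D$ independent sequences. With independent sequences, the capacity of the binary channel is at most $1-h_2(p)+h_2(p)/D$ \cite{KELW}, where $h_2$ is the binary entropy function. The gain that such rates can draw from the side information therefore vanishes as $D$ grows.

In this paper we show that shifts of one sequence behave very differently from independent sequences. Suppose that the encoder precodes against the state sequence read backwards. Then, whatever the delay, the channel uses fall into pairs in which each input was precoded against the state that the other one meets. The pairing depends on the delay, but the encoder does not need to know it. This leads to the following results.
\begin{itemize}
\item Theorem \ref{thm:ach} gives an achievable rate for every AGP channel. It contains \cite[Theorem 1]{YSL}, and it gives a rate that is independent of the delays and is positive whenever the synchronous capacity is.
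\item Theorem \ref{thm:add} shows that the additive channel over a finite abelian group $G$ with a uniform state has capacity $\frac12\log|G|$ for every set of at least two delays.
\item Theorem \ref{thm:era} shows that if each output of this channel is received only with probability $c$, then the capacity tends to $\frac{c^2}{2}\log|G|$ as the interval of delays grows. This is exactly the time reversal rate.
\item Theorem \ref{thm:conv} bounds the limiting capacity of every AGP channel from above. Corollary \ref{cor:bin} applies it to the binary channel with an arbitrary $p$.
\end{itemize}

Related ideas appear in other settings. Time reversal makes space-time codes insensitive to dispersion and timing errors \cite{LP,LXL}. Adding two outputs whose interference terms cancel is the basis of ergodic interference alignment \cite{NGJV}. Savings that hold for all cyclic shifts at once are also known in communication and circuit complexity \cite{PRS,Riis}. Our converse proofs use the fact that conditioning makes most pairs of variables nearly independent, in the spirit of \cite{Montanari,RT}.

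Section \ref{sec:model} defines the channel. Section \ref{sec:ach} presents the achievable rates and the capacity of the additive channel with a uniform state. Section \ref{sec:many} treats large sets of delays, and Section \ref{sec:conc} states what remains open. The longer proofs are in the appendices.

\section{Channel Model and Definitions}\label{sec:model}
All alphabets are finite, and logarithms are to base $2$ unless stated otherwise. We write $[n]=\{1,\ldots,n\}$, $a^n=(a_1,\ldots,a_n)$, $a_i^j=(a_i,\ldots,a_j)$ and $a_F=(a_i)_{i\in F}$.

An AGP channel \cite{YSL} consists of a transition law $W(y|x,s)$, a state distribution $P_S$, and a finite set of integers $\cD$ with $D=|\cD|$. Let $(A_j)_{j\in\mathbb Z}$ be i.i.d.\ according to $P_S$, and let the message $M$ be independent of this sequence and uniform over $[2^{nR}]$. The encoder sends $X^n=f_n(M,A^n)$. Under the delay $d\in\cD$ the state at time $i$ is $A_{i+d}$, so the output is drawn according to
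\[
\prod_{i=1}^n W(y_i|X_i,A_{i+d}).
\]
The decoder observes only $Y^n$, and neither terminal knows $d$. A rate is achievable if there is a sequence of codes whose average probability of error vanishes for every $d\in\cD$. The capacity $C(\cD)$ is the supremum of the achievable rates.

The synchronous capacity is $C_{GP}=C(\{0\})$. We also define
\[
C_\infty=\inf_{\cD\text{ finite}}C(\cD).
\]
Enlarging $\cD$ cannot increase the capacity, so $C_\infty=\lim_{k\to\infty}C(\{-k,\ldots,k\})$.

\section{Time Reversal for the AGP Channel}\label{sec:ach}
\subsection{An Achievable Rate}
Fix $P_{U,X|A}$, and let $(A,U,X)$ and $(A',U',X')$ be independent, each with law $P_SP_{U,X|A}$. Let $\bar Y$, $Y$ and $Y'$ be outputs of separate uses of $W$ with the input-state pairs $(X,A)$, $(X,A')$ and $(X',A)$, respectively. Define
\begin{equation}\label{eq:I}
I_0=I(U;Y),\qquad I_1=I(U;\bar Y),\qquad I_2=I(U,U';Y,Y'),
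\end{equation}
and put $\Delta_1=I_1-I_0$ and $\Delta_2=I_2-2I_0$. Since $U$ and $U'$ are independent, $\Delta_2\geq0$.

The encoder will reverse the side information within blocks of length $\ell$, after shifting it by an offset $e$. A \emph{profile} is a finitely supported p.m.f.\ $w(\ell,e)$ on the pairs of integers with $\ell\geq1$. It specifies the fraction of time given to each type of block. With $r=r(\ell,e,d)=\max\{\ell-|d-e|,0\}$, let
\[
\sigma(d)=\sum_{\ell,e}w(\ell,e)\frac{r\bmod 2}{\ell},\qquad
\tau(d)=\sum_{\ell,e}w(\ell,e)\frac{\lfloor r/2\rfloor}{\ell}.
\]

\begin{theorem}\label{thm:ach}
For every $P_{U,X|A}$ and every profile $w$,
\begin{equation}\label{eq:rate}
C(\cD)\geq I_0-I(U;A)+\min_{d\in\cD}\big[\sigma(d)\Delta_1+\tau(d)\Delta_2\big].
\end{equation}
In particular, for every finite set $\cD$,
\begin{equation}\label{eq:TR}
C(\cD)\geq R_{TR}\triangleq\sup_{P_{U,X|A}}\Big[\tfrac12 I(U,U';Y,Y')-I(U;A)\Big].
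\end{equation}
\end{theorem}
The proof of (\ref{eq:rate}) is in Appendix \ref{app:ach}. To obtain (\ref{eq:TR}), concentrate $w$ on $(\ell,0)$ and let $\ell\to\infty$. Then $\sigma(d)\to0$ and $\tau(d)\to\frac12$ for every $d$.

The profile that is uniform on $\{(1,e):e\in\cD\}$ gives $I_0-I(U;A)+\Delta_1/D$, which is the rate of \cite[Theorem 1]{YSL}. Blocks of length two already improve on it. Suppose that $\cD$ is an interval and that $\Delta_1>0$, and let $\rho=\min\{1,\Delta_2/\Delta_1\}$. Choose $\lfloor D/3\rfloor$ disjoint triples $\{e-1,e,e+1\}$ in $\cD$. For each triple, put weight $2x$ on $(2,e)$ and weight $(1-\rho)x$ on $(1,e)$. For each delay $d$ outside the triples, put weight $x$ on $(1,d)$. The bracket in (\ref{eq:rate}) is then at least $x\Delta_1$ for every delay. Normalizing the weights gives
\begin{equation}\label{eq:short}
C(\cD)\geq I_0-I(U;A)+\frac{\Delta_1}{D-\rho\lfloor D/3\rfloor}.
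\end{equation}
This is a strict improvement whenever $D\geq3$ and $\Delta_1,\Delta_2>0$.

The bound (\ref{eq:TR}) also determines which channels remain usable when the uncertainty in the delay is arbitrarily large.

\begin{corollary}\label{cor:pos}
For every AGP channel, $C_\infty>0$ if and only if $C_{GP}>0$.
\end{corollary}
\begin{IEEEproof}
Clearly $C_\infty\leq C_{GP}$. If $C_{GP}>0$, then there are $y,x_0,x_1,s_0$ such that
\[
\xi\triangleq P_S(s_0)\big[W(y|x_1,s_0)-W(y|x_0,s_0)\big]\neq0.
\]
Let $U$ be a uniform bit independent of $A$. Set $X=x_1$ if $U=1$ and $A=s_0$, and set $X=x_0$ otherwise. The probabilities $P_{uu'}=\Pr(Y=Y'=y\mid U=u,U'=u')$ satisfy
\[
P_{11}-P_{10}-P_{01}+P_{00}=\xi^2>0,
\]
so they are not all equal. Hence $I_2>0$ while $I(U;A)=0$, and $R_{TR}>0$.
\end{IEEEproof}

\subsection{An Example - The Additive AGP Channel}
Let $G$ be a finite abelian group, and let $Y=X+S$ with $X,S\in G$. The case $G=\mathbb Z_2$ and $S\sim\text{Bernoulli}(p)$ is the binary symmetric AGP (BS-AGP) channel of \cite{YSL}.

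The scheme is especially simple here. The encoder sends $x_i=u_i-a_{n+1-i}$. Under the delay $d$, the outputs at times $i$ and $i'=n+1-d-i$ are
\[
y_i=u_i+(a_{i+d}-a_{n+1-i}),\qquad y_{i'}=u_{i'}-(a_{i+d}-a_{n+1-i}).
\]
Thus $y_i+y_{i'}=u_i+u_{i'}$. For every delay, the decoder obtains $n/2-O(1)$ symbols that are free of interference.

\begin{theorem}\label{thm:add}
Let $S'$ be an independent copy of $S$. For the additive AGP channel and every finite $\cD$ with $D\geq2$,
\begin{equation}\label{eq:add}
\log|G|-\tfrac12H(S-S')\;\leq\; C(\cD)\;\leq\;\log|G|-\tfrac12H(S).
\end{equation}
If $S$ is uniform, then $C(\cD)=\frac12\log|G|$. In particular, the BS-AGP channel with $p=\frac12$ has capacity $\frac12$ for every $D\geq2$.
\end{theorem}
\begin{IEEEproof}
Let $U$ be uniform and independent of $A$, and let $X=U-A$. Then $(Y,Y')$ is uniform on $G^2$ and $H(Y,Y'|U,U')=H(S-S')$. The lower bound follows from (\ref{eq:TR}).

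The upper bound is the two-receiver argument of \cite{KELW}. Take $d<e$ in $\cD$, and let $Y^{(d)}$ and $Y^{(e)}$ be the output vectors under these delays. Their difference has the entries $A_{i+e}-A_{i+d}$. Together with $A_{d+1}^{e}$, it determines $A_{d+1}^{n+e}$. Hence
\[
H(Y^{(d)}|M)+H(Y^{(e)}|M)\geq nH(S).
\]
Adding the two Fano inequalities gives $2nR\leq2n\log|G|-nH(S)+o(n)$.
\end{IEEEproof}

For additive channels, (\ref{eq:rate}) and (\ref{eq:short}) also hold with the values
\begin{equation}\label{eq:addvalues}
I_0-I(U;A)=\log|G|-H(S),\quad \Delta_1=H(S),\quad \Delta_2=2H(S)-H(S-S').
\end{equation}
This is shown at the end of Appendix \ref{app:ach}. For the BS-AGP channel with $0<p\leq\frac12$, write
\[
h=h_2(p),\qquad h^*=h_2(2p(1-p)).
\]
Three consecutive delays then allow the rate $1-hh^*/(h+h^*)$. This exceeds $1-\frac23h$, the upper bound for three independent state sequences, for every such $p$.

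\section{The AGP Channel with Many Delays}\label{sec:many}
The upper bound in (\ref{eq:add}) uses only two delays. In this section we derive upper bounds that use many delays at once.

\subsection{The Additive Channel with Erasures}
Let $S$ be uniform on $G$. Suppose that the decoder receives $X+S$ with probability $c$ and an erasure otherwise, independently over time. Then $C_{GP}=c\log|G|$, and guessing the delay in each segment achieves $\frac cD\log|G|$. Time reversal gains a symbol only when both outputs of a pair are received. The next theorem shows that, with many delays, no scheme can avoid this loss.

\begin{theorem}\label{thm:era}
For the additive channel with a uniform state and erasures, and every $c\in[0,1]$,
\[
C_\infty=R_{TR}=\frac{c^2}{2}\log|G|.
\]
More precisely, if $q\geq2$ is an integer and $\cD$ contains $2q^{q^3}$ consecutive integers, then
\[
\frac{c^2}{2}\leq\frac{C(\cD)}{\log|G|}\leq\frac{c^2}{2}+\frac5q .
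\]
\end{theorem}
The lower bound is (\ref{eq:TR}) with $U$ uniform and independent of $A$ and with $X=U-A$, for which $I_2=c^2\log|G|$. The converse is proved in Appendix \ref{app:era}.

\subsection{An Upper Bound for General Channels}
\begin{theorem}\label{thm:conv}
For every AGP channel,
\[
C_\infty\leq\sup I(T,U,V;Y),
\]
where the supremum is over the laws $P_TP_{U,X|T}P_SP_{V|S,T}W_{Y|X,S}$ on finite alphabets that satisfy
\begin{equation}\label{eq:constraint}
I(V;S|T)\leq H(X|U,T).
\end{equation}
\end{theorem}
The idea is that, for most delays, an input and the state that it meets are nearly independent given the message and all earlier inputs and states. The variables $U$ and $V$ represent what this past reveals about the input and the state. The constraint (\ref{eq:constraint}) says that what is revealed about the state must have been carried by earlier inputs. The proof is in Appendix \ref{app:conv}. The bound is not tight for all channels, but it is close to (\ref{eq:TR}) for the BS-AGP channel.

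\begin{corollary}\label{cor:bin}
Let $\alpha*\beta=\alpha(1-\beta)+\beta(1-\alpha)$. For the BS-AGP channel with $0<p\leq\frac12$,
\[
1-\frac{h^*}{2}\leq C_\infty\leq1-\lambda h,\qquad
\lambda=\inf_{0\leq\alpha\leq\frac12,\;0<\beta\leq p}\frac{h_2(\alpha*\beta)}{h_2(\alpha)+h_2(\beta)}.
\]
For $p\geq0.08$ the upper bound equals $1/(1+h)$. As $p\to0$,
\[
C_\infty=1-h_2(p)+p+o(p).
\]
\end{corollary}
The proof is in Appendix \ref{app:bin}. The lower bound $1-h^*/2$ is the rate $R_l(p)$ that was obtained in \cite{YSL} for two delays. By Theorem \ref{thm:add}, it is achievable for any number of delays. Table \ref{tab} compares the bounds.

\begin{table}[h]
\centering
\caption{Bounds on $C_\infty$ for the BS-AGP channel, in bits per channel use.}\label{tab}
\begin{tabular}{l|cccc}
$p$ & $0.11$ & $0.25$ & $0.4$ & $0.5$\\ \hline
Limit of the earlier single-letter rates, $1-h$ & $0.500$ & $0.189$ & $0.029$ & $0$\\
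Time reversal, $1-h^*/2$ & $0.643$ & $0.523$ & $0.501$ & $0.5$\\
Upper bound, $1/(1+h)$ & $0.667$ & $0.552$ & $0.507$ & $0.5$
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:conc}
Reversing the side information allows an encoder to exploit it without guessing the delay. This determines the capacity of the additive AGP channel with a uniform state for every set of delays, and the limiting capacity of that channel with erasures. It also shows that a positive synchronous capacity always gives a positive limiting capacity.

We have not determined the capacity of the general AGP channel. Even for the BS-AGP channel, our bounds do not coincide when $0<p<\frac12$ and $D\geq3$. We conjecture that $C_\infty=1-\frac12h_2(2p(1-p))$ for all $p$. The results above prove this at $p=\frac12$, and up to $o(p)$ as $p\to0$.

\appendices
\section{}\label{app:ach}
This appendix proves (\ref{eq:rate}) and its additive form (\ref{eq:addvalues}).

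\textbf{Reordering the Side Information:}
For each $(\ell,e)$ in the support of $w$, form a segment of $\lfloor nw(\ell,e)/\ell\rfloor$ consecutive blocks of length $\ell$. Place guard intervals of length $2\max|e|$ before, between and after the segments. The inputs in the guard intervals are arbitrary and their outputs are ignored. The other positions are called active. The total length and the number of active positions are both $n+O(1)$, and the $O(1)$ terms do not affect the rate.

On a block $\{b+1,\ldots,b+\ell\}$ of type $(\ell,e)$, define
\[
\pi(b+j)=b+\ell+1-j+e,\qquad j\in[\ell].
\]
The map $\pi$ takes each segment bijectively onto its translate by $e$. Because of the guard intervals, $\pi$ is injective and its values are indices that the encoder observes. The variables $B_i=A_{\pi(i)}$ are therefore i.i.d.\ and known to the encoder.

Fix a delay $d$. The symbol $B_i$ acts as the state at time $i'=\pi(i)-d$. For $i=b+j$ we have $i'=b+(\ell+1+e-d)-j$. This lies in the block of $i$ for exactly $r(\ell,e,d)$ consecutive values of $j$, and on these values $i\mapsto i'$ is a reflection. The block thus contains:
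\begin{enumerate}
\item $r\bmod2$ \emph{singles}, which are positions $i$ whose state is $B_i$;
\item $\lfloor r/2\rfloor$ \emph{pairs} $\{i,i'\}$, in which the state at $i$ is $B_{i'}$ and the state at $i'$ is $B_i$;
\item $\ell-r$ \emph{unmatched} positions, at which $i+d\neq\pi(i)$.
\end{enumerate}
In total there are $n\sigma(d)+O(1)$ singles and $n\tau(d)+O(1)$ pairs. Let
\[
\bar I(d)=I_0+\sigma(d)\Delta_1+\tau(d)\Delta_2.
\]
Given $R$ below the right side of (\ref{eq:rate}), choose $J>I(U;A)$ and $\epsilon>0$ with $R+J+\epsilon<\min_d\bar I(d)$.

\textbf{Codebook Generation:}
For $m\in[2^{nR}]$ and $k\in[2^{nJ}]$, draw a codeword $u(m,k)$ on the active positions. All symbols are independent with law $P_U$.

\textbf{Encoding:}
We use the likelihood encoder of \cite{Cuff}. To send $m$, choose $k$ with probability proportional to $\prod_iP_{A|U}(B_i|u_i(m,k))$, or arbitrarily if all these products vanish. Then draw the inputs independently, with $X_i\sim P_{X|U,A}(\cdot|u_i(m,k),B_i)$.

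\textbf{Decoding:}
For each $d\in\cD$, let $\imath_d(u,y)$ be the sum of the following terms. A single or an unmatched position contributes $\log\frac{P(u_i|y_i)}{P_U(u_i)}$, computed under the law that defines $I_1$ or $I_0$ in (\ref{eq:I}), respectively. A pair contributes $\log\frac{P(u_i,u_{i'}|y_i,y_{i'})}{P_U(u_i)P_U(u_{i'})}$, computed under the law that defines $I_2$. A term is $-\infty$ if its outputs have probability zero. The decoder declares the unique $m$ such that
\[
\imath_d(u(m,k),y)>n(R+J+\epsilon)\quad\text{for some $k$ and some $d\in\cD$}.
\]

\textbf{Analysis of the Probability of Error:}
Fix the message $m$ and the true delay $d$. The soft covering lemma \cite{Wyner,Cuff} states that, for $J>I(U;A)$, the expected total variation distance between
\[
2^{-nJ}\sum_k\prod_iP_{A|U}(\cdot|u_i(m,k))\quad\text{and}\quad\prod_iP_S
\]
tends to zero. At a vanishing cost in error probability, we may therefore assume that $k$ is drawn uniformly and that $(B_i)$ is then generated from $U=u(m,k)$ through $P_{A|U}$. Indeed, the conditional law of $k$ given $(B_i)$ in this experiment is the one that the encoder uses. Averaged over the codebook, the triples $(B_i,U_i,X_i)$ are now i.i.d.\ with law $P_SP_{U,X|A}$. They are independent of the other state symbols and of the codewords of the other messages.

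Each single, pair and unmatched position then has the law that the decoder assigns to it. Hence $\E\,\imath_d(U,Y)=n\bar I(d)+O(1)$. The terms of $\imath_d(U,Y)$ are almost surely bounded, and each is independent of all but at most two of the others. By Chebyshev's inequality, the true codeword passes the test with probability tending to one.

A codeword $\tilde U$ of another message is independent of the output, and $\E\,2^{\imath_{d'}(\tilde U,y)}\leq1$ for all $y$ and $d'$. By Markov's inequality and the union bound, some such codeword passes the test with probability at most $D2^{-n\epsilon}$.

The sum over $d\in\cD$ of the average error probabilities thus tends to zero. Fixing a good realization of the codebook and of the encoder's randomness gives a deterministic code. This proves (\ref{eq:rate}).

\textbf{The Additive Case:}
Draw one uniform codeword $u(m)$ for each message, and send $X_i=u_i(m)-B_i$. The noise $Y_i-u_i(m)=A_{i+d}-B_i$ does not depend on the codebook. It is zero on singles, and it takes opposite values on the two positions of a pair.

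The set $F$ of single and paired positions satisfies $\pi(F)=F+d$. The noise at the unmatched positions is therefore a function of state symbols outside $F+d$, of which at most $n(1-\sigma(d)-2\tau(d))+O(1)$ are involved. With probability tending to one, the whole noise vector lies in a fixed set of size at most $2^{n(\kappa(d)+\epsilon)}$, where
\[
\kappa(d)=\tau(d)H(S-S')+(1-\sigma(d)-2\tau(d))H(S).
\]
The decoder looks for a codeword whose difference from the output lies in one of these $D$ sets. By the union bound, every rate below $\log|G|-\max_d\kappa(d)$ is achievable. This is (\ref{eq:rate}) with the values (\ref{eq:addvalues}).

\section{}\label{app:era}
This appendix proves the converse part of Theorem \ref{thm:era}. Entropies and rates are measured to base $|G|$. Let $K=q^3$ and $N=q^K$. Let $d$ be uniform over $2N$ consecutive elements of $\cD$, and put $Y_i=X_i+A_{i+d}$. Every entropy below is computed for fixed values of $d$ and of the index sets, and $\E$ averages over these values. Write $\varphi(t)=t-t^2/2$.

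\begin{lemma}\label{lem:era}
Let $(A_j)$ be i.i.d.\ and uniform on $G$, and let $X^n\in G^n$ have an arbitrary joint law with $(A_j)$. Let $E$ contain each $i\in[n]$ independently with probability $c$. Then
\[
\E H(Y_E)\geq n\big(\varphi(c)-5/q\big)-O(1),
\]
where the $O(1)$ term depends only on $\cD$.
\end{lemma}

To deduce the converse, let $E$ be the set of unerased positions, and apply the lemma conditionally on each value of $M$. Fano's inequality, averaged over $d$, gives
\[
nR\leq cn-\E H(Y_E|M)+o(n)\leq n\big(c^2/2+5/q\big)+o(n).
\]

\begin{IEEEproof}[Proof of Lemma \ref{lem:era}]
By discarding or changing $O(1)$ outputs, we may assume that $N$ divides $n$ and that the indices of $A$ are taken modulo $n$. We reveal the outputs in $K$ steps, along finer and finer residue classes. At each step, either the outputs already revealed have large entropy, or the new ones add a large amount.

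\emph{Step 1: Random unions of residue classes.}
A class of level $k$ is a residue class modulo $q^k$ in $\mathbb Z_n$. Let $\eta=q^{-2}$, and select each class of each level $1,\ldots,K$ independently with probability $\eta$. Let $E_k$ be the union of the selected classes of levels at most $k$, with $E_0=\emptyset$. Each position lies in $E_k$ with probability $t_k=1-(1-\eta)^k$. Put $\Phi_k=\frac1n\E H(Y_{E_k})$. We first show that
\begin{equation}\label{eq:dom}
\tfrac1n\E H(Y_E)\geq\Phi_k\qquad\text{whenever }t_k\leq c.
\end{equation}
Let $\Gamma$ and $F$ be fixed sets, and let $\Gamma_\eta$ contain each element of $\Gamma$ independently with probability $\eta$. By the chain rule, and since conditioning reduces entropy,
\[
\E H(Y_{\Gamma_\eta}|Y_F)\geq\eta\sum_{i\in\Gamma}H(Y_i|Y_F,Y_{\Gamma\cap[i-1]})=\eta H(Y_\Gamma|Y_F).
\]
So the expected entropy does not decrease if we select the elements of a class independently, instead of selecting the class as a whole. Doing this for one class after another turns $E_k$ into an i.i.d.\ set of density $t_k$. This proves (\ref{eq:dom}).

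Now fix $k\in[K]$ and write $t=t_{k-1}$. Below, $\Gamma$ denotes a class of level $k-1$, and $\Gamma'$ denotes one of its $q$ subclasses of level $k$. Call $\Gamma$ marked if one of these subclasses is selected. This has probability $\theta=1-(1-\eta)^q\leq1/q$. Let $F$ be the union of $E_{k-1}$ and the marked classes, and define
\[
Z_F=(X_F,A_{F+d}),\qquad g=\frac1n\E\sum_{\Gamma\not\subseteq F}I(A_{\Gamma+d};Z_F).
\]
Since $F$ is a union of classes of level $k-1$, the collection of variables in $Z_F$ depends on $d$ only through $d\bmod q^{k-1}$.

\emph{Step 2: A bound on the entropy already revealed.}
The state symbols are independent and uniform, so
\[
H(Z_F)\geq I(Z_F;A^n)=|F|+I(Z_F;A_{F^c+d})\geq|F|+\sum_{\Gamma\not\subseteq F}I(A_{\Gamma+d};Z_F).
\]
Hence $\E H(Z_F)\geq n(t+g)$. Split the $2N$ delays into pairs $\{d,d+N\}$. The two delays of a pair have the same $Z_F$. Their outputs on $F$ determine $A_{j+N}-A_j$ for all $j\in F+d$. With at most $N$ further symbols they determine $A_{F+d}$, and then $X_F$. Therefore $2\E H(Y_F)\geq\E H(Z_F)-N$. Since $\E|F\setminus E_{k-1}|\leq n/q$, we obtain
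\begin{equation}\label{eq:old}
\Phi_{k-1}\geq\frac{t+g}{2}-\frac1q-\frac Nn .
\end{equation}

\emph{Step 3: A bound on the increment.}
In each marked class $\Gamma\not\subseteq E_{k-1}$, choose $\Gamma'$ uniformly among its selected subclasses. Both $E_{k-1}$ and the other chosen subclasses lie in $F\setminus\Gamma$, so their outputs are functions of $Z_{F\setminus\Gamma}$. The chain rule gives
\[
H(Y_{E_k})-H(Y_{E_{k-1}})\geq\sum_{\Gamma\text{ marked},\ \Gamma\not\subseteq E_{k-1}}H(Y_{\Gamma'}|Z_{F\setminus\Gamma}).
\]
The selections of level $k$ inside $\Gamma$ are independent of $(E_{k-1},F\setminus\Gamma,d)$, and the chosen subclass is uniform. Comparing the event that $\Gamma$ is marked with the event that it is not, we get
\begin{equation}\label{eq:inc0}
n(\Phi_k-\Phi_{k-1})\geq\frac{\theta}{1-\theta}\,\E\sum_{\Gamma\not\subseteq F}\frac1q\sum_{\Gamma'\subseteq\Gamma}H(Y_{\Gamma'}|Z_F).
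\end{equation}
We have $H(Y_{\Gamma'}|Z_F)\geq H(A_{\Gamma'+d}|Z_F,X_{\Gamma'})$. Fix $F$, $\Gamma'$ and $d\bmod q^{k-1}$. The conditioning variables are then fixed, while $\Gamma'+d$ is uniform over the $q$ subclasses of $\Gamma+d$. By subadditivity, the average of the last entropy over $d$ is at least
\[
\frac1qH(A_{\Gamma+d}|Z_F,X_{\Gamma'})\geq\frac1q\Big(|\Gamma|-I(A_{\Gamma+d};Z_F)-\frac{|\Gamma|}{q}\Big).
\]
Substitute this in (\ref{eq:inc0}), and use
\[
\E|F^c|=n(1-t)(1-\theta)\geq n(1-t)(1-1/q),\qquad \frac{\theta}{1-\theta}=(1-\eta)^{-q}-1\geq q\eta.
\]
The result is
\begin{equation}\label{eq:inc}
\Phi_k-\Phi_{k-1}\geq\eta\big[(1-t)(1-2/q)-g\big].
\end{equation}
If the bracket is negative, (\ref{eq:inc}) holds because $\Phi_k\geq\Phi_{k-1}$.

\emph{Step 4: Induction.}
We claim that
\[
\Phi_k\geq\varphi(t_k)-\frac{2(1+t_k)}{q}-\frac Nn,\qquad 0\leq k\leq K.
\]
This is clear for $k=0$. For $k\geq1$, note that $t_k-t=\eta(1-t)$. If $g>t(1-t)$, then (\ref{eq:old}) gives
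\[
\Phi_k\geq\Phi_{k-1}\geq\varphi(t)-\frac1q-\frac Nn\geq\varphi(t_k)-\frac2q-\frac Nn .
\]
If $g\leq t(1-t)$, then (\ref{eq:inc}) and the concavity of $\varphi$ give
\[
\Phi_k-\Phi_{k-1}\geq(t_k-t)\Big(1-t-\frac2q\Big)\geq\varphi(t_k)-\varphi(t)-\frac{2(t_k-t)}{q},
\]
and the claim follows from the induction hypothesis.

Finally, $1-t_K\leq\exp(-q)\leq\eta$, and consecutive values of $t_k$ differ by at most $\eta$. So some $k$ satisfies $c-\eta\leq t_k\leq c$. For this $k$ we have $\Phi_k\geq\varphi(c)-5/q-N/n$, and (\ref{eq:dom}) completes the proof.
\end{IEEEproof}

\section{}\label{app:conv}
This appendix proves Theorem \ref{thm:conv}. We may assume that $|\mathcal X|\geq2$. Let $\cD=\{0,\ldots,D-1\}$ with $D$ large, let $R$ be achievable, and consider a code of length $n\geq D$. The implied constants below depend only on the channel alphabets. Put
\[
F_{i,j}=(M,X^{i-1},A^{j-1}),\qquad \mu(i,j)=I(X_i;A_j|F_{i,j}).
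\]
By the chain rule,
\begin{equation}\label{eq:budget}
\sum_j\mu(i,j)\leq\log|\mathcal X|\qquad\text{for every }i.
\end{equation}

\emph{Step 1: Averaging over the delays.}
Let $\mathcal B=\{(i,i+d):i\in[n],\,d\in\cD\}$, and let $Y_{i,j}$ be an output of $W$ with input $X_i$ and state $A_j$. Under the delay $d$, the outputs $Y^{i-1}$ and $Y_i$ are conditionally independent given $F_{i,i+d}$. Hence $H(Y_i|M,Y^{i-1})\geq H(Y_i|F_{i,i+d})$, and Fano's inequality gives
\begin{equation}\label{eq:fano}
R\leq\frac1{nD}\sum_{(i,j)\in\mathcal B}\big[H(Y_{i,j})-H(Y_{i,j}|F_{i,j})\big]+\delta_n,
\end{equation}
where $\delta_n\to0$. For each $d$ we also have
\[
\sum_iH(X_i,A_{i+d}|F_{i,i+d})=H(X^n,A_{d+1}^{n+d}|M,A^d)\geq nH(S).
\]
Therefore
\begin{equation}\label{eq:total}
\frac1{nD}\sum_{(i,j)\in\mathcal B}H(X_i,A_j|F_{i,j})\geq H(S).
\end{equation}

\emph{Step 2: Approximate independence.}
Let $L=\lfloor\sqrt D\rfloor$. Partition $\mathbb Z^2$ into $L\times L$ squares, and keep those that are contained in $\mathcal B$. They cover all but a fraction $O(L/D)$ of $\mathcal B$. In a square whose smallest indices are $(i_0,j_0)$, define the random p.m.f.'s
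\[
\alpha_i=P_{X_i|F_{i,j_0}},\qquad\beta_j=P_{A_j|F_{i_0,j}},\qquad\gamma_{i,j}=P_{X_i,A_j|F_{i,j}}.
\]
All three are functions of $F_{i,j}$. The expected relative entropy of $\gamma_{i,j}$ with respect to $\alpha_i\times\beta_j$ is
\begin{align*}
&H(X_i|F_{i,j_0})+H(A_j|F_{i_0,j})-H(X_i,A_j|F_{i,j})\\
&\qquad=\sum_{j'=j_0}^{j}\mu(i,j')+\sum_{i'=i_0}^{i-1}\mu(i',j).
\end{align*}
When we sum over all cells of all squares, each value of $\mu$ appears at most $2L$ times. By (\ref{eq:budget}), the average over the cells is $O(L/D)$. By Pinsker's and Jensen's inequalities, the average of $\E\|\gamma_{i,j}-\alpha_i\times\beta_j\|_1$ is $O(D^{-1/4})$.

Next, let $\bar\beta=\frac1L\sum_j\beta_j$ in a given square. For each $s$, the variables $1_{\{A_j=s\}}-\beta_j(s)$ are bounded martingale differences in $j$. The variables $1_{\{A_j=s\}}-P_S(s)$ are independent and centered. Both averages over $j$ have second moment at most $1/L$, so $\E\|\bar\beta-P_S\|_1=O(D^{-1/4})$.

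\emph{Step 3: The auxiliary variables.}
Let $T$ consist of a uniformly chosen square together with $(M,A^{n+D-1})$. It determines all the p.m.f.'s of Step 2. Given $T$, let $(U,V)$ be a uniform cell of the square. Draw a new pair $(X,S)$ according to $\gamma_{U,V}$, and draw $Y$ through $W$. By (\ref{eq:fano}), (\ref{eq:total}) and the concavity of entropy,
\begin{align*}
H(Y)-H(Y|T,U,V)&\geq R-\delta_n-O(L/D),\\
H(X,S|T,U,V)&\geq H(S)-O(L/D).
\end{align*}

We modify this law twice. First, replace $\gamma_{U,V}$ by $\alpha_U\times\beta_V$. Then $(U,X)$ and $(V,S)$ are independent given $T$, and $S$ has the conditional law $\bar\beta$. Second, replace $\bar\beta$ by $P_S$, keeping the conditional law of $V$ given $(S,T)$ and choosing it arbitrarily where it is undefined. The new law has the form required in the theorem. By Step 2, its total variation distance from the original law is $O(D^{-1/4})$.

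If two laws of a pair $(Z,Z')$ are within total variation distance $\delta\leq\frac12$, then their values of $H(Z|Z')$ differ by at most $\delta\log|\mathcal Z|+h_2(\delta)$, whatever the alphabet of $Z'$. This follows by conditioning on the indicator of disagreement in a maximal coupling. Under the new law,
\[
H(X,S|T,U,V)=H(X|U,T)+H(S)-I(V;S|T).
\]
Consequently the new law satisfies
\[
I(T,U,V;Y)\geq R-\delta_n-\epsilon_D,\qquad I(V;S|T)\leq H(X|U,T)+\epsilon_D,
\]
with $\epsilon_D=O(D^{-1/4}\log D)$.

Let $v(\epsilon)$ be the supremum in the theorem when $\epsilon$ is added to the right side of (\ref{eq:constraint}). Letting $n\to\infty$ gives $C(\cD)\leq v(\epsilon_D)+\epsilon_D$. The function $v$ is finite on $[-\log|\mathcal X|,\infty)$. It is concave there, because a time sharing variable can be included in $T$. It is therefore continuous at $0$, and letting $D\to\infty$ gives $C_\infty\leq v(0)$.

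\section{}\label{app:bin}
This appendix proves Corollary \ref{cor:bin}. The lower bound is part of Theorem \ref{thm:add}. For $a,b\in[0,1]$, let
\[
\psi(a,b)=h_2\big(h_2^{-1}(a)*h_2^{-1}(b)\big),
\]
where $h_2^{-1}$ takes values in $[0,\frac12]$. We use two known facts. The function $\psi$ is convex in each variable separately, which is Mrs.\ Gerber's lemma \cite{WZ}. It is also concave along every line through the origin \cite{JA}.

\emph{The upper bound.}
Take a law that is admissible in Theorem \ref{thm:conv}. Put $a_t=H(X|U,T=t)$ and $b_t=H(S|V,T=t)$, and note that $b_t\leq h$. The pairs $(U,X)$ and $(V,S)$ are independent given $T$. Applying Jensen's inequality in each variable in turn gives
\[
H(Y|U,V,T=t)\geq\psi(a_t,b_t)\geq\lambda(a_t+b_t).
\]
The constraint (\ref{eq:constraint}) says that $\E[a_T+b_T]\geq h$. Hence $I(T,U,V;Y)\leq1-\lambda h$.

\emph{The case $p\geq0.08$.}
Since $\psi(0,0)=0$, the ratio $\psi(a,b)/(a+b)$ is non-increasing along rays from the origin. Its infimum over $[0,1]\times[0,h]$ is thus attained where $a=1$ or $b=h$. For $a=1$ the ratio is $1/(1+b)$, whose minimum is $1/(1+h)$. For $b=h$, the convex function $\psi(\cdot,h)$ has slope $(1-2p)^2$ at $a=1$. So
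\[
\psi(a,h)\geq1-(1-2p)^2(1-a)\geq\frac{a+h}{1+h},
\]
provided that $(1-2p)^2(1+h)\leq1$. This product is less than $0.99$ at $p=0.08$. It decreases on $[0.08,\frac12]$, because $h_2'(p)<4$ there. Hence $\lambda=1/(1+h)$ and $1-\lambda h=1/(1+h)$.

\emph{The case $p\to0$.}
The lower bound gives
\[
C_\infty-(1-h)\geq h-\tfrac12h^*=\tfrac12H(S|S\oplus S')\geq p(1-p).
\]
The upper bound gives $C_\infty-(1-h)\leq(1-\lambda)h$. Let $\Lambda=\log(1/p)$, so that $h=(1+o(1))p\Lambda$. It remains to show that $1-\lambda\leq(1+o(1))/\Lambda$.

Let $Z_1\sim\text{Bernoulli}(\alpha)$ and $Z_2\sim\text{Bernoulli}(\beta)$ be independent, with $\alpha\leq\frac12$ and $0<\beta\leq p$. Put $a=h_2(\alpha)$, $b=h_2(\beta)$ and
\[
\chi=a+b-h_2(\alpha*\beta)=H(Z_2|Z_1\oplus Z_2).
\]
Then $1-\lambda$ is the supremum of $\chi/(a+b)$. Let $p'=p\Lambda^2$. If $\alpha>p'$, then
\[
\frac{\chi}{a+b}\leq\frac ba\leq\frac{h_2(p)}{h_2(p')}=O(\Lambda^{-2}).
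\]
Suppose now that $\alpha\leq p'$. When $Z_1\oplus Z_2=0$ we have $Z_2=Z_1Z_2$, so $\chi\leq h_2(\alpha\beta)+\alpha+\beta$. We use $x\log(1/x)\leq h_2(x)\leq x\log(\mathrm e/x)$. For small $p$ these inequalities give
\[
\alpha+\beta\leq\frac{a+b}{\log(1/p')},\qquad
h_2(\alpha\beta)\leq\beta a+\alpha b+\alpha\beta\log\mathrm e\leq2p'(a+b).
\]
Thus $\chi/(a+b)\leq1/\log(1/p')+2p'=(1+o(1))/\Lambda$, which completes the proof.

\begin{thebibliography}{99}
\bibitem{Shannon}
C.~E. Shannon, ``Channels with side information at the transmitter,'' \emph{IBM J. Res. Dev.}, vol.~2, pp. 289--293, 1958.

\bibitem{GP}
S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, no.~1, pp. 19--31, 1980.

\bibitem{YSL}
M.~Yemini, A.~Somekh-Baruch, and A.~Leshem, ``Asynchronous transmission over single-user state-dependent channels,'' arXiv:1402.1617, 2014.

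\bibitem{PS}
P.~Piantanida and S.~Shamai (Shitz), ``Capacity of compound state-dependent channels with states known at the transmitter,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, Seoul, Korea, 2009.

\bibitem{NEC}
C.~Nair, A.~El~Gamal, and Y.-K. Chia, ``An achievability scheme for the compound channel with state noncausally available at the encoder,'' arXiv:1004.3427, 2010.

\bibitem{KELW}
A.~Khisti, U.~Erez, A.~Lapidoth, and G.~W. Wornell, ``Carbon copying onto dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~5, pp. 1814--1827, 2007.

\bibitem{LP}
E.~Lindskog and A.~Paulraj, ``A transmit diversity scheme for channels with intersymbol interference,'' in \emph{Proc. IEEE Int. Conf. Commun.}, 2000.

\bibitem{LXL}
Z.~Li, X.-G. Xia, and M.~H. Lee, ``A simple orthogonal space-time coding scheme for asynchronous cooperative systems for frequency selective fading channels,'' \emph{IEEE Trans. Commun.}, vol.~58, no.~8, 2010.

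\bibitem{NGJV}
B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~10, 2012.

\bibitem{PRS}
P.~Pudl\'ak, V.~R\"odl, and J.~Sgall, ``Boolean circuits, tensor ranks, and communication complexity,'' \emph{SIAM J. Comput.}, vol.~26, no.~3, 1997.

\bibitem{Riis}
S.~Riis, ``Information flows, graphs and their guessing numbers,'' \emph{Electron. J. Combin.}, vol.~14, R44, 2007.

\bibitem{Montanari}
A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, no.~4, 2008.

\bibitem{RT}
P.~Raghavendra and N.~Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2012.

\bibitem{Cuff}
P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp. 7071--7096, 2013.

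\bibitem{Wyner}
A.~D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, no.~2, pp. 163--179, 1975.

\bibitem{WZ}
A.~D. Wyner and J.~Ziv, ``A theorem on the entropy of certain binary sequences and applications: Part I,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~6, pp. 769--772, 1973.

\bibitem{JA}
V.~Jog and V.~Anantharam, ``The entropy power inequality and Mrs.\ Gerber's lemma for abelian groups of order $2^n$,'' arXiv:1207.6355, 2012, Lemma 2.2.
\end{thebibliography}
\end{document}
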